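\documentclass{amsart}

\usepackage{amssymb,cite}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A well-poised Bailey lemma for spinors]
{A well-poised Bailey lemma for spinors and the Pouliot--Strassler
dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an elliptic well-poised Bailey lemma for the root system $D_n$
and use it to transform elliptic hypergeometric integrals with a spinor
factor into integrals of type $A$. This settles the conjectures of
Spiridonov and Vartanov that express the Pouliot and Pouliot--Strassler
dualities for $G_2$, $\Spin(7)$, $\Spin(8)$ and $\Spin(10)$, for a dual
gauge group of arbitrary rank.
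\end{abstract}

\maketitle

\section{Introduction}
In 1995 Pouliot \cite{Pouliot95} found that supersymmetric gauge theories
with gauge group $\Spin(7)$ or $G_2$ are dual to $\mathrm{SU}(N)$ theories
with a symmetric tensor. Duals of the same kind for $\Spin(8)$ and
$\Spin(10)$, with one spinor and arbitrarily many vectors, were soon given
by Pouliot and Strassler \cite{PS96a,PS96b} and by Kawano \cite{Kawano96}.
Dolan and Osborn \cite{DO09} later observed that gauge theory dualities
predict identities between elliptic hypergeometric integrals, Seiberg
duality corresponding to the transformations of Rains \cite{Rains10}.
Spiridonov and Vartanov \cite{SV11,SV14} then stated as conjectures the
identities for a long list of dualities, including those just mentioned.
Many of their conjectures that involve only vectors and two-index tensors
have since been derived by iterating Rains' transformations, see e.g.\
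\cite{BBS22}. Of the four families above, the only member that we know to
have been proved is the case $N=2$ for $G_2$. This is the integral
evaluation of Ito and Noumi \cite{IN20}, which extends a $q$-beta integral
of Gustafson \cite{Gustafson94}.

Here we prove all four families of identities for every $N\geq 2$.
One step of the proof resembles the method by which Warnaar \cite{W03} extended the
elliptic well-poised (WP) Bailey lemma. One finds an operation on $\alpha$
and an operation on $\beta$ that are intertwined by the Bailey kernel, so
that only an identity for the kernel has to be checked. We do this for a
kernel of type $D_n$ and two difference operators. For $n=4$ and $n=5$ the
spinor factor turns out to be an $\alpha$ that is mapped to zero. The
corresponding $\beta$ therefore satisfies a recurrence, in addition to one
that comes from the kernel alone, and these two recurrences suffice to
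identify it. Bailey lemmas for integrals are due to Spiridonov
\cite{Spiridonov04} and, on root systems, to Spiridonov and Warnaar
\cite{SW06}. The idea that a transformation of integrals interchanges an
obvious recurrence with a hidden one is taken from the work of Rains and
Spiridonov \cite{RS09} on type $BC$.

The Bailey lemma is the subject of Section~\ref{secD}. The identities for
$\Spin(8)$ and $\Spin(10)$ are stated and proved in Section~\ref{secspin},
and those for $\Spin(7)$, $G_2$ and some further groups are deduced in
Section~\ref{secapl}.

\section{The $D_n$ well-poised Bailey lemma}\label{secD}
We assume that $0<p,q<1$. The integral identities that we obtain extend to
complex $p$ and $q$ by analytic continuation. Let
\begin{equation*}
\theta(z)=\theta(z;p)=\prod_{j\geq 0}(1-zp^j)(1-p^{j+1}/z),\qquad
\Gamma(z)=\prod_{i,j\geq 0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},
\end{equation*}
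and $\kappa=\prod_{j\geq 1}(1-p^j)(1-q^j)$. An ambiguous sign in an
exponent stands for a product over both signs, as in
$\Gamma(ax^{\pm})=\Gamma(ax)\Gamma(a/x)$. We have
$\theta(pz)=\theta(1/z)=-\theta(z)/z$,
$\lim_{z\to1}(1-z)\Gamma(z)=1/\kappa$ and
\begin{equation}\label{gam}
\Gamma(qz)=\theta(z)\Gamma(z),\qquad \Gamma(z)\Gamma(pq/z)=1,\qquad
\frac{1}{\Gamma(z^{\pm})}=\theta(z;p)\theta(1/z;q).
\end{equation}
Under $u\mapsto pu$ the functions $\theta(cu)$, $\theta(c/u)$ and
$\theta(cu^2)$ are multiplied by
\begin{equation}\label{mult}
-\frac{1}{cu},\qquad -\frac{c}{pu}\qquad\text{and}\qquad
\frac{1}{pc^2u^4},
\end{equation}
respectively. If $\phi$ is meromorphic on $\mathbb{C}^{*}$ and
$\phi(pu)=\phi(u)$, then the residues of $\phi(u)\,du/u$ on
$\mathbb{C}^{*}/p^{\mathbb{Z}}$ sum to zero. In applying this we use that
the residues of $du/(u\theta(u/c))$ and $du/(u\theta(c/u))$ at $u=c$ are
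opposite and independent of $c$. Two classical consequences, see e.g.\
\cite{Rosengren04}, are
\begin{subequations}
\begin{align}
\sum_{k=1}^r\frac{\prod_{j=1}^r\theta(b_j/a_k)}
{\prod_{l\neq k}\theta(a_l/a_k)}&=0,
\qquad a_1\cdots a_r=b_1\cdots b_r, \label{pfA} \\
\sum_{k=1}^r\frac{a_k\prod_{j=1}^{r-2}\theta(a_kb_j^{\pm})}
{\prod_{l\neq k}\theta(a_ka_l^{\pm})}&=0,\qquad r\geq 2. \label{pfC}
\end{align}
\end{subequations}

Integrals over compact tori and their translates are always taken with
respect to the invariant probability measure. For a compact simply
connected group $G$ with maximal torus $T$ and Weyl group $W$, and for a
representation $V$ of $G$, we put
\begin{equation*}
\langle f\rangle_G=\frac{\kappa^{\dim T}}{|W|}\int_T
\frac{f(x)\,dx}{\prod_{\gamma}\Gamma(x^{\gamma})},\qquad
\Gamma_V(s)=\prod_{\omega}\Gamma(sx^{\omega}).
\end{equation*}
Here $\gamma$ runs over the roots of $G$ and $\omega$ over the weights of
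$V$, with multiplicity. The vector representation of $\Spin(d)$ is denoted
by $V_d$. For $G=\Spin(2n)$ we use the usual coordinates, in which
$\Gamma_{V_{2n}}(s)=\prod_{i=1}^n\Gamma(sx_i^{\pm})$ and the density is
\begin{equation*}
\Delta(x)=\prod_{1\leq i<j\leq n}\frac{1}{\Gamma(x_i^{\pm}x_j^{\pm})}.
\end{equation*}
A function of $x_1,\dots,x_n$ is called symmetric if it is invariant under
all permutations and inversions of the variables.

\vspace{4mm}

For $m=(m_1,\dots,m_L)$ define the kernel
\begin{equation*}
M(m;x)=\frac{\prod_{k=1}^L\prod_{i=1}^n\Gamma(m_kx_i^{\pm})}
{\prod_{1\leq k\leq l\leq L}\Gamma(m_km_l)}.
\end{equation*}
\begin{definition}
A $D_n$ WP Bailey pair consists of a symmetric function $\alpha(x)$ and the
function $\beta(m)=\langle M(m;x)\alpha(x)\rangle_{\Spin(2n)}$, where all
$|m_k|<1$.
\end{definition}
To explain the name, take $n=1$ and $L=2$. Up to normalization and a
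monomial factor, the residue of $M$ at $x=m_1q^j$ is
\begin{equation*}
\prod_{i=0}^{j-1}\frac{\theta(m_1m_2q^i)\theta(m_1^2q^i)}
{\theta(q^{i+1})\theta(m_1q^{i+1}/m_2)}.
\end{equation*}
This is the ratio $M_{r+j,r}/M_{r,r}$ of entries of the elliptic WP Bailey
matrix $M(a,k;q,p)$ of \cite[Section 3]{W03}, with $k/a=m_1m_2$ and
$kq^{2r}=m_1^2$.

We write $T_k$ for the operator that replaces $m_k$ by $qm_k$. Formulae
with theta functions in the denominator are understood to hold where these
do not vanish.
\begin{theorem}[$D_n$ WP Bailey lemma]\label{thmB}
Let $n\geq 3$ and let $(\alpha,\beta)$ be a $D_n$ WP Bailey pair, with
$\alpha$ holomorphic near the set $q\leq|x_1|,\dots,|x_n|\leq 1/q$. Put
$g(u)=\prod_{r=1}^{2n-4}\theta(c_ru)$ and
\begin{align*}
\alpha'(x)&=\sum_{i=1}^n\sum_{\eps=\pm1}
\frac{g(x_i^{\eps})}{\prod_{j\neq i}\theta(x_i^{\eps}x_j^{\pm})}\,
\alpha(x_1,\dots,q^{\eps}x_i,\dots,x_n), \\
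\beta'(m)&=\sum_{k=1}^L\frac{g(1/m_k)}{\prod_{l\neq k}\theta(m_l/m_k)}\,
T_k^{-1}\beta(m).
\end{align*}
Then $\beta'(m)=\langle M(m;x)\alpha'(x)\rangle_{\Spin(2n)}$, provided that
all $|m_k|<q$ and
\begin{equation}\label{cond}
p\,(m_1\cdots m_L)^2=(pq)^{L-2n+4}c_1\cdots c_{2n-4}.
\end{equation}
\end{theorem}

\begin{proof}
Consider the contribution of the term $(i,\eps)=(1,1)$ to the integral.
By \eqref{gam} the function
\begin{equation*}
\frac{\Delta(x)}{\prod_{j>1}\theta(x_1x_j^{\pm})}
=\frac{\Delta(x_2,\dots,x_n)}
{\prod_{j>1}\Gamma(qx_1x_j^{\pm})\Gamma(x_1^{-1}x_j^{\pm})}
\end{equation*}
has no poles, and it is invariant under $x_1\mapsto 1/(qx_1)$. The whole
integrand is holomorphic for $1\leq|x_1|\leq 1/q$. We move the contour to
$|x_1|=1/q$ and then substitute $x_1\mapsto 1/(qx_1)$. This turns
$g(x_1)M(m;x)\alpha(qx_1,x_2,\dots,x_n)$ into $h(x_1)M(m;x)\alpha(x)$,
where
\begin{equation*}
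h(u)=g\Bigl(\frac{1}{qu}\Bigr)\prod_{k=1}^L
\frac{\theta(m_ku)}{\theta(m_k/(qu))}.
\end{equation*}
The other terms follow by symmetry. It is thus enough to prove the kernel
identity
\begin{equation}\label{kernel}
\sum_{i=1}^n\sum_{\eps=\pm1}
\frac{h(x_i^{\eps})}{\prod_{j\neq i}\theta(x_i^{\eps}x_j^{\pm})}
=\sum_{k=1}^L\frac{g(1/m_k)}{\prod_{l\neq k}\theta(m_l/m_k)}\,
\frac{T_k^{-1}M(m;x)}{M(m;x)},
\end{equation}
in which
\begin{equation*}
\frac{T_k^{-1}M(m;x)}{M(m;x)}=
\frac{\theta(m_k^2/q^2)\prod_{l=1}^L\theta(m_km_l/q)}
{\prod_{j=1}^n\theta(m_kx_j^{\pm}/q)}.
\end{equation*}
Let $\phi(u)=\theta(u^2)h(u)/\prod_{j=1}^n\theta(ux_j^{\pm})$. By
\eqref{mult} and \eqref{cond},
\begin{equation*}
\frac{\phi(pu)}{\phi(u)}=\frac{u^{2n}}{pu^4}\,
\frac{c_1\cdots c_{2n-4}}{(pqu)^{2n-4}}\prod_{k=1}^L\frac{pq}{m_k^2}=1.
\end{equation*}
The residues at $u=x_i^{\eps}$ give the left side of \eqref{kernel}, and
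those at $u=m_k/q$ give the right side with the opposite sign. There are no
other poles modulo $p^{\mathbb{Z}}$.
\end{proof}

\section{The spinor Bailey pair}\label{secspin}
From now on $n\in\{4,5\}$, $N\geq 2$ and $L=N+n$. Let $S$ be the set of
vectors in $\{\pm\frac12\}^n$ with an even number of negative entries. We
also write $S$ for the half-spin representation of $\Spin(2n)$ with these
weights. Given a parameter $\tau$, put
\begin{equation*}
P(u_1,\dots,u_r)=\prod_{1\leq i\leq j\leq r}\Gamma(u_iu_j)
\prod_{i=1}^r\Gamma(\tau^2u_i)^{n-4}
\end{equation*}
and, for $z=(z_1,\dots,z_N)$,
\begin{equation*}
J(m;z)=\frac{\prod_{i=1}^N\prod_{k=1}^L\Gamma(z_i/m_k)}
{P(z)\prod_{i\neq j}\Gamma(z_i/z_j)}.
\end{equation*}
Let $\T_Z$ be the set of $z$ with $|z_1|=\dots=|z_N|$ and
$z_1\cdots z_N=Z$. Define
\begin{equation*}
I(m)=\frac{\kappa^{N-1}}{N!}\int_{\T_Z}J(m;z)\,dz,\qquad
Z=\tau^2m_1\cdots m_L,
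\end{equation*}
and write $\rho=|Z|^{1/N}$. Our main result is as follows.

\begin{theorem}\label{thmmain}
Assume the balancing condition
\begin{equation}\label{bal}
(\tau^{n-3}m_1\cdots m_L)^2=(pq)^{N-1}
\end{equation}
and the inequalities
\begin{equation}\label{ineq}
|\tau|<1,\qquad (pq)^{1/2}<\rho<|m_k|<1,\qquad
|\tau|^2\rho>pq\ \text{ if $n=5$}.
\end{equation}
Then
\begin{equation}\label{main}
\Bigl\langle\Gamma_S(\tau)\prod_{k=1}^{L}\Gamma_{V_{2n}}(m_k)
\Bigr\rangle_{\Spin(2n)}=\Gamma(\tau^2)^{5-n}P(m)I(m).
\end{equation}
\end{theorem}
The inequalities only say that both integrals may be taken over tori.
To recognize the conjectures of \cite{SV14}, put $z_i=Z^{1/N}/y_i$, so that
$y$ runs over the maximal torus of $\mathrm{SU}(N)$. The factors
$1/\Gamma(z_iz_j)=\Gamma(pqZ^{-2/N}y_iy_j)$ are then those of the symmetric
tensor and the $\Gamma(z_i/m_k)$ those of the $L$ antifundamental fields.
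For $n=5$ the factors $1/\Gamma(\tau^2z_i)$ are those of the one
fundamental field. The prefactor comes from the gauge singlets.

Let $P(m)F(m)$ denote the left side of \eqref{main}, and let $S'$ be the
complement of $S$ in $\{\pm\frac12\}^n$. The function
\begin{equation}\label{alpha}
\alpha(x)=\frac14\sum_{\eta=\pm1}\biggl(\,
\prod_{\sigma\in S}\Gamma(\eta\tau x^{\sigma})+
\prod_{\sigma\in S'}\Gamma(\eta\tau x^{\sigma})\biggr)
\end{equation}
does not depend on the choice of the square roots $x_i^{1/2}$ and is
symmetric. Its four terms are permuted transitively by
$x_n^{1/2}\mapsto\pm x_n^{\pm1/2}$. Hence $\alpha$ forms a $D_n$ WP Bailey
pair with
\begin{equation}\label{beta}
\beta(m)=F(m)\prod_{k=1}^L\Gamma(\tau^2m_k)^{n-4}.
\end{equation}

We regard $F$ and $I$ as functions on a hypersurface
$m_1\cdots m_L=\Lambda$, where $(\tau^{n-3}\Lambda)^2=(pq)^{N-1}$. In
particular $Z=\tau^2\Lambda$ is fixed. The two functions will first be
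compared for small $p$. Define rational numbers $a$, $b$ and $c$ by
\begin{equation*}
b=(n+2)a,\qquad b+\frac{(2n-2)a}{N-1}=\frac12,\qquad c=b+\frac aN,
\end{equation*}
so that $0<a<b<c<1/2$, and set
\begin{equation}\label{scale}
\tau=p^a\tau_0,\qquad m_k=p^a\mu_k\quad(k\leq n+1),\qquad
m_k=p^b\mu_k\quad(k>n+1).
\end{equation}
The hypersurface becomes $\mu_1\cdots\mu_L=\lambda$, where
$(\tau_0^{n-3}\lambda)^2=q^{N-1}$, and $\rho/p^c$ is independent of $p$.
By `for small $p$' we mean that $q$ is fixed, that $\tau_0$, the $\mu_k$,
the $x_i$ and the $z_i/p^c$ stay in compact subsets of $\mathbb{C}^{*}$,
and that $p$ is sufficiently small. Each of
\begin{equation}\label{list}
\tau x^{\sigma},\quad m_kx_i^{\pm1},\quad m_km_l,\quad \tau^2m_k,\quad
z_im_k^{\pm1},\quad z_iz_j,\quad \tau^2z_i
\end{equation}
is then of exact order $p^e$ for some $0<e<1$. In particular \eqref{ineq}
holds for small $p$.

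The proof of Theorem~\ref{thmmain} requires four lemmas. The first is the
reason for the restriction to $n=4$ and $n=5$.
\begin{lemma}\label{lemtheta}
Let $t^2c_1\cdots c_n=1$, and let $c_6=p/t^2$ if $n=5$. Then
\begin{equation}\label{thetaid}
\sum_{i=1}^n\sum_{\eps=\pm1}
\frac{\prod_{r=1}^{2n-4}\theta(c_rx_i^{\eps})}
{\prod_{j\neq i}\theta(x_i^{\eps}x_j^{\pm})}
\prod_{\substack{\sigma\in S\\ \sigma_i=\eps/2}}\theta(tx^{\sigma})=0.
\end{equation}
\end{lemma}

\begin{lemma}\label{lemrec}
For small $p$ both $f=F$ and $f=I$ satisfy the following recurrences.
If $m_1\cdots m_L=q\Lambda$ and $\tau^2c_1\cdots c_n=q$, then
\begin{equation}\label{R1}
\sum_{k=1}^L\frac{\prod_{r=1}^n\theta(c_r/m_k)}
{\prod_{l\neq k}\theta(m_l/m_k)}\,T_k^{-1}f=0.
\end{equation}
If $m_1\cdots m_L=\Lambda/q$ and $K\subseteq\{1,\dots,L\}$ has $n+2$
elements, then
\begin{equation}\label{R2}
\sum_{k\in K}\frac{w(m_k)}{\prod_{l\in K\setminus\{k\}}\theta(m_k/m_l)}\,
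T_kf=0,
\end{equation}
where $w(u)=u\,\theta(u^2)\theta(qu^2)\theta(\tau^2u)^{n-4}
\prod_{l\notin K}\theta(um_l)$.
\end{lemma}

\begin{lemma}\label{lemuniq}
For small $p$ the ratio $F/I$ is independent of $\mu$ on the hypersurface
$\mu_1\cdots\mu_L=\lambda$.
\end{lemma}

For the last lemma $p$ and $q$ are arbitrary, and $|\tau|<1$ is so close
to $1$ that $R_0=|\tau|^{-2/n}$ satisfies $R_0^2\max(p,q,\rho)<1$.
Consider a path in the hypersurface, with parameter $R$, on which
\begin{equation*}
|m_1|=\dots=|m_n|=R,\qquad |m_{n+1}|=\dots=|m_L|.
\end{equation*}
The arguments of the $m_k$ are constant, and generic subject to the
condition that $B=\tau^2m_1\cdots m_n$ is positive. Thus $B=(R/R_0)^n$ and
$|m_L|=\rho B^{-1/N}$. Taking $|\tau|$ still closer to $1$ if necessary,
\eqref{ineq} holds for $R$ slightly less than $1$.
\begin{lemma}\label{lempole}
Both $F$ and $I$ continue analytically along this path as long as $R<R_0$,
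and
\begin{equation*}
\lim_{R\to R_0}(1-B)F=\Gamma(\tau^2)^{5-n}A,\qquad
\lim_{R\to R_0}(1-B)I=A.
\end{equation*}
Here $A\neq0$ is the value at $R=R_0$ of
\begin{equation*}
A(m)=\frac{\prod_{k\leq n<l}\Gamma(m_l/m_k)}{\kappa\,P(m_{n+1},\dots,m_L)}.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemtheta}]
The left side $U$ of \eqref{thetaid} is a meromorphic function on the
complexified maximal torus of $\Spin(2n)$, and the Weyl group permutes its
terms. Let $\nu$ belong to the root lattice of $D_n$. We have
\begin{gather*}
\sum_{\substack{\sigma\in S\\ \sigma_1=1/2}}\sigma\cdot\nu=2^{n-3}\nu_1,
\qquad
\sum_{\substack{\sigma\in S\\ \sigma_1=1/2}}(\sigma\cdot\nu)^2
=2^{n-4}|\nu|^2, \\
\sum_{j>1}\bigl((\nu_1+\nu_j)^2+(\nu_1-\nu_j)^2\bigr)
=2|\nu|^2+(2n-4)\nu_1^2.
\end{gather*}
Since $\theta(p^ku)=(-up^{-1/2})^{-k}p^{-k^2/2}\theta(u)$, the shift
$x\mapsto p^{\nu}x$ multiplies the term $(i,\eps)=(1,1)$ by
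\begin{equation*}
\bigl(x^{\nu}p^{|\nu|^2/2}\bigr)^{2-2^{n-4}}
\bigl(t^{2^{n-3}}p^{1-2^{n-4}}c_1\cdots c_{2n-4}\bigr)^{-\nu_1}.
\end{equation*}
The second factor is $1$ by hypothesis. By Weyl symmetry all terms then
have the same multiplier, and
\begin{equation}\label{quasi}
U(p^{\nu}x)=\bigl(x^{\nu}p^{|\nu|^2/2}\bigr)^{5-n}U(x).
\end{equation}

The poles of $U$ are at most simple and lie on the divisors
$x^{\gamma}=p^k$, with $\gamma$ a root. The reflection in $\gamma$ fixes
$U$, fixes the divisor $x^{\gamma}=1$ pointwise and inverts $x^{\gamma}$.
So there is no pole for $k=0$. As $\gamma\cdot\nu$ takes every integer
value, \eqref{quasi} excludes all other $k$. Hence $U$ is holomorphic.

Let $n=4$ and expand $U=\sum_{\omega}U_{\omega}x^{\omega}$. Then
\eqref{quasi} reads
$U_{\omega+\nu}=p^{-\omega\cdot\nu-|\nu|^2/2}U_{\omega}$. The coefficients
are bounded, so they all vanish.

For $n=5$, \eqref{quasi} and Liouville's theorem show that $U$ is constant.
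We may assume that $c_1,\dots,c_5$ are generic, and evaluate $U$ at the
point with $x_i=c_i$ and $x^{(1/2,\dots,1/2)}=1/t$. There the terms with
$\eps=-1$ contain the factor $\theta(c_i/x_i)=0$, and those with $\eps=1$
contain the factor $\theta(tx^{(1/2,\dots,1/2)})=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemrec}]
We begin with $F$. For $t=\tau q^{-1/2}$, the shift
$x_i\mapsto q^{\eps}x_i$ takes $\Gamma_S(\tau)$ to
\begin{equation*}
\Gamma_S(t)\prod_{\substack{\sigma\in S\\ \sigma_i=\eps/2}}
\theta(tx^{\sigma}).
\end{equation*}
Let $\tau^2c_1\cdots c_n=q$, and $c_6=pq/\tau^2$ if $n=5$. By
Lemma~\ref{lemtheta} the operator $\alpha\mapsto\alpha'$ of
Theorem~\ref{thmB} annihilates $\Gamma_S(\tau)$. This operator is unchanged
by $\tau\mapsto-\tau$ and commutes with $x_n\mapsto1/x_n$, so it
annihilates \eqref{alpha}. Condition \eqref{cond} becomes
$(\tau^{n-3}m_1\cdots m_L)^2=q^2(pq)^{N-1}$, which holds if
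$m_1\cdots m_L=q\Lambda$. The other hypotheses of Theorem~\ref{thmB} hold
for small $p$. Therefore $\beta'=0$. Inserting \eqref{beta}, and using
$\theta(c_6/m_k)=\theta(\tau^2m_k/q)$ when $n=5$, we obtain \eqref{R1}.

Next, $T_k$ multiplies the integrand on the left of \eqref{main} by
$\prod_{i=1}^n\theta(m_kx_i^{\pm})$. By \eqref{pfC} with $r=n+2$,
\begin{equation*}
\sum_{k\in K}\frac{m_k\,T_k(PF)}
{\prod_{l\in K\setminus\{k\}}\theta(m_km_l^{\pm})}=0.
\end{equation*}
This is \eqref{R2}, because
\begin{equation}\label{TP}
\frac{T_kP(m)}{P(m)}=\theta(m_k^2)\theta(qm_k^2)\theta(\tau^2m_k)^{n-4}
\prod_{l\neq k}\theta(m_km_l).
\end{equation}

For $I$ the roles of the two recurrences are reversed. The operator
$T_k^{-1}$ multiplies $J$ by $\prod_{i=1}^N\theta(z_i/m_k)$, and on $\T_Z$
we have $c_1\cdots c_nz_1\cdots z_N=q\Lambda$. So \eqref{R1} follows from
\eqref{pfA}, applied to the parameters $m$ and
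$(c_1,\dots,c_n,z_1,\dots,z_N)$.

It remains to prove \eqref{R2} for $I$. Let $m_1\cdots m_L=\Lambda/q$,
$z\in\T_Z$ and
\begin{equation*}
\phi(u)=\frac{w(u)}
{\prod_{l\in K}\theta(u/m_l)\prod_{i=1}^N\theta(z_i/(qu))}.
\end{equation*}
The complement of $K$ has $N-2$ elements. When \eqref{mult} is applied, the
signs and the powers of $u$ cancel, leaving
\begin{equation*}
\frac{\phi(pu)}{\phi(u)}
=\frac{(pq)^N}{pq^2\tau^{2n-8}m_1\cdots m_L\,Z}
=\frac{(pq)^{N-1}}{(\tau^{n-3}\Lambda)^2}=1.
\end{equation*}
Since $T_kJ=J/\prod_i\theta(z_i/(qm_k))$, summing the residues gives
\begin{equation}\label{Jsum}
\sum_{k\in K}\frac{w(m_k)\,T_kJ}
{\prod_{l\in K\setminus\{k\}}\theta(m_k/m_l)}
=\sum_{i=1}^N\frac{w(z_i/q)\,J}
{\prod_{l\in K}\theta(z_i/(qm_l))\prod_{j\neq i}\theta(z_j/z_i)}.
\end{equation}
By \eqref{gam} the denominators $\theta(z_j/z_i)$ cancel against factors of
$J$, and $\prod_{i\neq j}\Gamma(z_i/z_j)^{-1}$ has no poles. Up to powers
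of $q$, all other arguments on the right occur in \eqref{list}. For small
$p$ each term on the right is therefore holomorphic in the region where all
$|z_j|/\rho$ lie in $[q,1/q]$.

We integrate the $i$th term over $\T_Z$, substitute $z_i\mapsto qz_i$, and
move the resulting torus to $\T_{Z/q}$ inside the variety
$z_1\cdots z_N=Z/q$. No poles are crossed. By \eqref{TP} the substitution
multiplies $J$ by
\begin{equation*}
\frac{\prod_{l=1}^L\theta(z_i/m_l)}
{\theta(z_i^2)\theta(qz_i^2)\theta(\tau^2z_i)^{n-4}}
\prod_{j\neq i}\frac{\theta(z_j/(qz_i))}{\theta(z_iz_j^{\pm})}.
\end{equation*}
The integral of \eqref{Jsum} over $\T_Z$ thus equals
\begin{equation*}
\int_{\T_{Z/q}}J(m;z)\sum_{i=1}^N
\frac{z_i\prod_{l\notin K}\theta(z_im_l^{\pm})}
{\prod_{j\neq i}\theta(z_iz_j^{\pm})}\,dz,
\end{equation*}
and this vanishes by \eqref{pfC} with $r=N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemuniq}]
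Let $d$ be a common denominator of $a$, $b$ and $c$. For $0<e<1$ we have
\begin{equation*}
\Gamma(p^eu)=\exp\sum_{j\geq1}
\frac{(p^eu)^j-(p^{1-e}q/u)^j}{j(1-p^j)(1-q^j)}.
\end{equation*}
By \eqref{list} this applies to every gamma function in $F$ and $I$, except
those in $\Delta(x)$ and $\prod_{i\neq j}\Gamma(z_i/z_j)^{-1}$. These two
densities are holomorphic at $p=0$ and independent of $\mu$. Hence $F$ and
$I$ are power series in $p^{1/d}$, convergent for small $p$, whose
coefficients are Laurent polynomials in $\mu$. The constant term of $I$ is
a positive multiple of the integral of
$\prod_{i<j}\prod_{r\geq0}|1-q^rz_i/z_j|^2$, and so is not zero.

Fix a point $\mu^0$ of the hypersurface and let
$f=F-F(\mu^0)I/I(\mu^0)$. This is a series of the same kind. It vanishes at
$\mu^0$ and satisfies \eqref{R1} and \eqref{R2}. Suppose that $f\neq0$, and
let $f_0(\mu)$ be its first nonzero coefficient. We let $p\to0$ in the
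recurrences, with the $\mu_k$ distinct, using that
$\theta(u)\sim1-u$ whenever $u$ is of order $p^e$ with $|e|<1$.

Take $i<j\leq n+1$. In \eqref{R1} let $c_1,\dots,c_{n-1}$ be the $m_l$ with
$l\leq n+1$ and $l\neq i,j$. Only the terms with $k$ in
$K'=\{i,j,n+2,\dots,L\}$ survive. The ratio $m_k/c_n$ is of order $p^e$
with $0<e\leq(n+1)a+b<1$, so that $\theta(c_n/m_k)\sim-c_n/m_k$. After
multiplication by $-p^a/c_n$, the coefficient of $T_k^{-1}f$ is asymptotic
to
\begin{equation*}
\frac{p^am_k^{N-1}}{\prod_{l\in K'\setminus\{k\}}(m_k-m_l)}.
\end{equation*}
This tends to $1/(\mu_i-\mu_j)$ for $k=i$ and to $1/(\mu_j-\mu_i)$ for
$k=j$. For $k>n+1$ it is $O(p^{b-a})$. Hence
$T_i^{-1}f_0=T_j^{-1}f_0$, or equivalently
\begin{equation}\label{block}
T_1f_0=\dots=T_{n+1}f_0\qquad\text{for }\mu_1\cdots\mu_L=\lambda/q.
\end{equation}

Now take $j>n+1$ and $K=\{1,\dots,n+1,j\}$ in \eqref{R2}. We have
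$w(m_k)\sim m_k$. After multiplication by $p^{(n+1)a}/\prod_{l\in K}m_l$,
the coefficient of $T_kf$ tends to
\begin{equation*}
\prod_{l\in K\setminus\{k\}}\frac{1}{\xi_l-\xi_k},\qquad
\text{where $\xi_l=\mu_l$ for $l\leq n+1$ and $\xi_j=0$.}
\end{equation*}
These $n+2$ numbers are nonzero and have sum zero. With \eqref{block} this
gives $T_jf_0=T_1f_0$.

Eliminating $\mu_1$, we see that $f_0$ is a Laurent polynomial in
$\mu_2,\dots,\mu_L$ which is invariant under each $\mu_k\mapsto q\mu_k$.
It is therefore constant. As it vanishes at $\mu^0$, we have a
contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lempole}]
Write $F$ by means of \eqref{alpha} and \eqref{beta} as an integral over
$n$ unit circles. The function $\alpha$ is holomorphic when all $x_i$ lie
in the annulus $1/R_0<|x_i|<R_0$. In this annulus $M(m;x)$ has poles only
at $x_i=m_k^{\pm1}$ with $k\leq n$. These $2n$ points have distinct
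arguments. So $F$ is continued to $R<R_0$ by deforming the unit circle
within the annulus, keeping the $m_k$ inside and the $1/m_k$ outside.

For $1<R<R_0$ we move the contours back to the unit circle. This produces
residues at $x_i=m_k^{\pm1}$, in each of which the singular gamma function
is replaced by $1/\kappa$. No $k$ is used twice, since $\Delta$ vanishes
for $x_i=x_j^{\pm1}$. The terms in which some variable is still integrated
remain bounded as $R\to R_0$, because $|\tau|R_0^{(n-1)/2}<1$. The other
$2^nn!$ terms are equal, and together they contribute
\begin{equation}\label{full}
\frac{2\kappa\,A(m)\,\alpha(m_1,\dots,m_n)}
{\prod_{k<l\leq n}\Gamma(1/(m_km_l))\prod_{k\leq n}\Gamma(\tau^2m_k)^{n-4}}
\end{equation}
to $F$. Just one of the four terms of $\alpha(m_1,\dots,m_n)$ is unbounded,
namely
\begin{equation*}
\frac14\prod_{\substack{E\subseteq\{1,\dots,n\}\\ |E|\text{ even}}}
\Gamma\Bigl(B^{1/2}\prod_{k\in E}m_k^{-1}\Bigr).
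\end{equation*}
As $B\to1$ we have $(1-B)\Gamma(B^{1/2})\to2/\kappa$. The factors with
$|E|=2$ tend to $\prod_{k<l\leq n}\Gamma(1/(m_km_l))$. Those with $|E|=4$
tend to $\Gamma(\tau^2)$ if $n=4$ and to
$\prod_{k\leq5}\Gamma(\tau^2m_k)$ if $n=5$. Substituting this in
\eqref{full} proves the first limit.

The integral $I$ needs no deformation, since $\rho<|m_k|$ for all $k$ when
$R<R_0$. Fourier expansion in the variable $z_1\cdots z_N$ gives
\begin{equation*}
I(m)=\frac{\kappa^{N-1}}{N!}\sum_{r\in\mathbb{Z}}\,
\int_{|z_1|=\dots=|z_N|=\rho}J(m;z)\Bigl(\frac{Z}{z_1\cdots z_N}\Bigr)^r dz.
\end{equation*}
Fix $\rho_-<\rho<\rho_+$ close to $\rho$, and let $R$ be so close to $R_0$
that $|m_L|<(\rho+\rho_+)/2$. For $r<0$ we shrink all circles to radius
$\rho_-$. No poles are met, so these terms have a bounded sum. For
$r\geq0$ we expand all circles to radius $\rho_+$ and pick up residues at
$z_i=m_l$ with $l>n$. Again each singular gamma function is replaced by
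$1/\kappa$ and no $l$ is used twice. The terms in which some variable is
still integrated are $O((\rho/\rho_+)^r)$, uniformly in $R$. Since
$Z/(m_{n+1}\cdots m_L)=B$, the other $N!$ terms contribute $A(m)B^r$.
Hence $I=A(m)/(1-B)+O(1)$. Finally, at $R=R_0$ all gamma functions in
$A(m)$ have arguments of modulus between $pq$ and $1$, so that $A\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Fix $q$ and the sign of the real number $\tau^{n-3}m_1\cdots m_L$. Let
$\Omega$ be the set of $(p,\tau,m)$ with this sign that satisfy \eqref{bal}
and \eqref{ineq}. In terms of the logarithms of the moduli and the
arguments, $\Omega$ is the product of a convex set and a connected torus.
So it is a connected real-analytic manifold. For the same reason its
subsets with $p$ fixed, or with $p$ and $\tau$ fixed, are connected. The
functions $F$ and $I$ are real-analytic on $\Omega$ and holomorphic in
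$(\tau,m)$.

For $\partial=m_k\partial/\partial m_k-m_l\partial/\partial m_l$,
Lemma~\ref{lemuniq} shows that $F\,\partial I-I\,\partial F$ vanishes on a
nonempty open subset of $\Omega$. It therefore vanishes on $\Omega$. Now
fix any $p$, and fix $\tau$ with $|\tau|$ close to $1$. By
Lemma~\ref{lempole}, $I$ is not identically zero. Hence $F=CI$ with $C$
independent of $m$, and the same lemma gives $C=\Gamma(\tau^2)^{5-n}$.
Analytic continuation in $(\tau,m)$ removes the restriction on $\tau$.
\end{proof}

\section{Applications}\label{secapl}
Further identities arise when parameters in Theorem~\ref{thmmain} tend to
$1$. The integral $I$ is regular in such limits, while on the left the
group is replaced by a subgroup. In this way we obtain the conjectures
\cite{SV11,SV14} for the two original dualities of Pouliot.
\begin{theorem}\label{thmP}
Let $Z$ be the product of the $m_k$ that occur in the formula in question.
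Assume that $Z^2=(pq)^{N-1}$ and $|Z|^{1/N}<|m_k|<1$. If $\mathbf{8}$ is
the spin representation of $\Spin(7)$, then
\begin{multline}\label{spin7}
\Bigl\langle\prod_{k=1}^{N+4}\Gamma_{\mathbf{8}}(m_k)\Bigr\rangle_{\Spin(7)}
=\frac{\kappa^{N-1}}{N!}\prod_{1\leq k\leq l\leq N+4}\Gamma(m_km_l) \\
\times\int_{\T_Z}\frac{\prod_{i=1}^N\prod_{k=1}^{N+4}\Gamma(z_i/m_k)}
{\prod_{i\leq j}\Gamma(z_iz_j)\prod_{i\neq j}\Gamma(z_i/z_j)}\,dz.
\end{multline}
If $\mathbf{7}$ is the seven-dimensional irreducible representation of
$G_2$, then
\begin{multline}\label{G2}
\Bigl\langle\prod_{k=1}^{N+3}\Gamma_{\mathbf{7}}(m_k)\Bigr\rangle_{G_2}
=\frac{\kappa^{N-1}}{N!}\prod_{1\leq k\leq l\leq N+3}\Gamma(m_km_l) \\
\times\int_{\T_Z}
\frac{\prod_{i=1}^N\Gamma(z_i)\prod_{k=1}^{N+3}\Gamma(z_i/m_k)}
{\prod_{i\leq j}\Gamma(z_iz_j)\prod_{i\neq j}\Gamma(z_i/z_j)}\,dz.
\end{multline}
\end{theorem}
The next theorem includes $\Spin(9)$ with one spinor, and $\Spin(7)$ with
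one or two spinors and arbitrarily many vectors.
\begin{theorem}\label{thmd}
Let $0\leq e\leq2n-5$ and $m_{L-e+1}=\dots=m_L=1$, and let all other
hypotheses of Theorem~\ref{thmmain} hold. Restrict $S$ to $\Spin(2n-e)$.
Then
\begin{multline*}
\Bigl\langle\Gamma_S(\tau)\prod_{k=1}^{L-e}\Gamma_{V_{2n-e}}(m_k)
\Bigr\rangle_{\Spin(2n-e)} \\
=\Gamma(\tau^2)^{5-n+e(n-4)}P(m_1,\dots,m_{L-e})\,I(m).
\end{multline*}
\end{theorem}

Both theorems depend on the following form of a standard residue
computation. In each case $H$ is the stabilizer of a unit vector in the
real representation $V$.
\begin{lemma}\label{lemH}
Let $(G,V,H)$ be one of $(\Spin(d),V_d,\Spin(d-1))$ with $d\geq6$,
$(\Spin(8),S,\Spin(7))$ and $(\Spin(7),\mathbf{8},G_2)$. Let $f_s(x)$ be
Weyl invariant in $x$ and jointly continuous in $(s,x)$ up to $s=1$. Then
\begin{equation*}
\lim_{s\uparrow1}\frac{\langle\Gamma_V(s)f_s\rangle_G}{\Gamma(s^2)}
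=\langle f_1\rangle_H.
\end{equation*}
\end{lemma}

\begin{proof}
First let $V=V_d$ with $d$ odd. The groups $G$ and $H$ have the same
maximal torus. The ratios $\Gamma(sx_i^{\pm})/\Gamma(x_i^{\pm})$ are
bounded and tend to $1$ almost everywhere. Moreover
$\Gamma(s)/\Gamma(s^2)\to2=|W_G|/|W_H|$. The claim follows by dominated
convergence.

In the remaining cases the weights of $V$ can be written multiplicatively
as $u_1^{\pm1},\dots,u_r^{\pm1}$, in such a way that the $u_iu_j^{\pm1}$
with $i<j$ are distinct roots of $G$. (For $\Spin(7)$ we take
$u_1u_2u_3u_4=1$.) The subgroups $u_i=1$ are connected and conjugate under
$W_G$, the last of them is a maximal torus of $H$, and $|W_G|=r|W_H|$. On
this torus the roots of $G$ restrict to the roots of $H$ together with one
further copy of $u_1^{\pm1},\dots,u_{r-1}^{\pm1}$.

Put $X_i=u_i+1/u_i$ and $Y=s+1/s$. The integrand, including the density and
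the factor $1/\Gamma(s^2)$, is the product of a function continuous up to
$s=1$ and
\begin{equation*}
(1-s^2)\frac{\prod_{j<k}(X_j-X_k)}{\prod_i(Y-X_i)}
=\sum_{i=1}^r\frac{s(1-s^2)}{|1-su_i|^2}\,
\frac{\prod_{j<k}(X_j-X_k)}{\prod_{j\neq i}(X_i-X_j)}.
\end{equation*}
Each summand is a Poisson kernel in $u_i$ times a polynomial. The limit is
therefore a sum of $r$ equal integrals over the subgroups $u_i=1$. In the
last of these, $\Gamma(su_r^{\pm})/\Gamma(s^2)$ is replaced by $1/\kappa$
and all other factors are evaluated at $s=u_r=1$. The product
$\prod_{j<r}\Gamma(u_j^{\pm})$ then cancels the part of the density that
does not belong to $H$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmP} and \ref{thmd}]
In each limit below $m_1$ is varied so as to preserve the balancing
condition. Divide the case $n=4$ of \eqref{main} by $\Gamma(\tau^2)$ and
let $\tau\uparrow1$. The representation $V_8$ restricts to $\mathbf{8}$ on
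the stabilizer of a spinor, so Lemma~\ref{lemH} gives \eqref{spin7}. Next
divide \eqref{spin7} by $\Gamma(m_{N+4}^2)$ and let $m_{N+4}\uparrow1$.
Since $\mathbf{8}$ restricts to $\mathbf{7}\oplus\mathbf{1}$, both sides
acquire the factor $\prod_{k\leq N+3}\Gamma(m_k)$. Cancelling it gives
\eqref{G2}.

Theorem~\ref{thmd} follows by induction on $e$. We divide by
$\Gamma(m_{L-e}^2)$, let $m_{L-e}\uparrow1$ and cancel
$\prod_{k<L-e}\Gamma(m_k)$. Each step leaves one more factor
$\Gamma(\tau^2)^{n-4}$ on the right.
\end{proof}

We end with the case $N=2$ of Theorem~\ref{thmP}. Here $Z^2=pq$, so that
$\prod_{i\leq j}\Gamma(z_iz_j)=1$ on $\T_Z$. The remaining integral is
evaluated by Spiridonov's formula \cite{Spiridonov01}
\begin{equation*}
\frac{\kappa}{2}\int_{|y|=1}
\frac{\prod_{k=1}^6\Gamma(t_ky^{\pm})}{\Gamma(y^{\pm2})}\,dy
=\prod_{1\leq k<l\leq6}\Gamma(t_kt_l),
\end{equation*}
valid for $|t_k|<1$ and $t_1\cdots t_6=pq$. Thus \eqref{spin7} becomes an
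elliptic beta integral for $\Spin(7)$,
\begin{equation*}
\Bigl\langle\prod_{k=1}^{6}\Gamma_{\mathbf{8}}(m_k)\Bigr\rangle_{\Spin(7)}
=\prod_{1\leq k\leq l\leq6}\Gamma(m_km_l)
\prod_{1\leq k<l\leq6}\Gamma\Bigl(\frac{Z}{m_km_l}\Bigr),
\end{equation*}
while \eqref{G2} becomes the theorem of Ito and Noumi \cite{IN20},
\begin{equation*}
\Bigl\langle\prod_{k=1}^{5}\Gamma_{\mathbf{7}}(m_k)\Bigr\rangle_{G_2}
=\prod_{1\leq k\leq l\leq5}\Gamma(m_km_l)
\prod_{1\leq k<l\leq5}\Gamma\Bigl(\frac{Z}{m_km_l}\Bigr)
\prod_{k=1}^5\Gamma\Bigl(\frac{Z}{m_k}\Bigr).
\end{equation*}

Our argument does not reach the dualities for $\Spin(10)$ with several
spinors \cite{BCKS97}. For these, and for $n\geq6$, the analogue of the sum
\eqref{thetaid} is a theta function of positive degree, and the proof of
Lemma~\ref{lemtheta} no longer forces it to vanish.

\end{document}
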